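# The period map of elliptic surfaces with $p_g=q=1$: its degree, generic Torelli, and a conjecture of Engel, Greer and Ward

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the period map of elliptic surfaces with a section and $p_g=q=1$ has degree $121576$. We disprove the conjecture of Engel, Greer and Ward that a period-preserving involution exchanges the base curve and the canonical fibre. We also prove that a general such surface is determined by its weight two Hodge structure together with either one of these two curves.

## 1. Introduction

Let $\mathcal F$ be the ten-dimensional moduli space of relatively minimal complex elliptic surfaces $S\to C$ with a section, $g(C)=1$ and $\chi(\mathcal O_S)=1$. Such a surface has $p_g=q=1$, and its unique canonical divisor $K$ is a fibre. The $j$-invariants of $C$ and $K$ are rational functions $j_C,j_K$ on $\mathcal F$.

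The orthogonal complement of the section and the fibre in $H^2(S,\mathbb Z)$ is the even unimodular lattice $\Lambda$ of signature $(2,10)$. This gives a period map
$$P:\mathcal F\to\mathbb D/\Gamma,\qquad \Gamma=O^+(\Lambda),\qquad\dim\mathbb D=10 .$$

**Known results.** Shepherd-Barron [SB] proved generic Torelli for elliptic surfaces with a section when $p_g\ge q+3$ and $4p_g>5(q-1)$. This excludes $\mathcal F$.

Ikeda [I] studied a four-dimensional locus in $\mathcal F$ built from bielliptic curves of genus three. On that locus $P$ has one-dimensional fibres, adding $H^1(S)$ gives a map of degree $12$, and adding $H^1(K)$ as well gives a generically injective map. The bigonal construction acts on his locus, preserving periods and exchanging $C$ and $K$.

Engel, Greer and Ward [EGW] proved that $P$ is dominant and that $\deg P>1$. Greer and Zhang [GZ] gave further proofs of dominance. To my knowledge $\deg P>1$ is the best previous result on the degree. The first assertion of [EGW, Conjecture 4.5] is the following.

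> $\mathcal F$ admits a period-preserving birational involution exchanging $j_C$ and $j_K$.

**New results.**

**Theorem A.** $\deg P=121576=2^3\cdot7\cdot13\cdot167$.

**Theorem B.** The conjecture of Engel, Greer and Ward is false. In fact, for general $S\in\mathcal F$, no $S'\in\mathcal F$ with $P(S')=P(S)$ has base curve isomorphic to the canonical fibre of $S$.

**Theorem C.**

1. Every fibre of $(P,j_C)$ is finite.
2. Each of the maps $(P,j_C)$ and $(P,j_K)$ is birational onto its image.

In particular, a very general $S$ is determined by the Hodge structures $H^1(S,\mathbb Z)$ and $H^2(S,\mathbb Z)$, the latter taken with its intersection form.

**Method.** Theorem C follows Ikeda in adjoining the base curve to the period to obtain a map with finite fibres. He carries this out with Prym varieties, which are specific to his locus. We use a compactification, built from theta functions, on which the enlarged period map is a finite morphism. The degree is then the volume of a polytope, and the boundary divisors distinguish $j_C$ from $j_K$.

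From now on $q$ denotes the Tate parameter.

## 2. Set-up

### 2.1. Two known facts

A modular form of weight $k$ is a $\Gamma$-invariant holomorphic function on the affine cone over $\mathbb D$ that is homogeneous of degree $-k$.

**(F1)** (Looijenga [L], Brieskorn [Br]; see [HU, §§1, 3].) The ring of modular forms is a polynomial ring on forms $f_k$ of weights
$$k\in\mathcal K=\{4,10,12,16,18,22,24,28,30,36,42\}.$$
Its Proj is the Baily–Borel compactification $\mathbb P$ of $\mathbb D/\Gamma$. The period map of the K3 surfaces
$$y^2=x^3+A(w)x+B(w),\tag{1}$$
$$A=\tau_4w^4+\tau_{10}w^3+\dots+\tau_{28},\qquad B=w^7+\tau_{12}w^5+\tau_{18}w^4+\dots+\tau_{42},$$
extends to an isomorphism $\operatorname{Proj}\mathbb C[\tau_k]\to\mathbb P$, where $\tau_k$ has weight $k$. For these surfaces $\Lambda$ is the orthogonal complement of the section and the components of the $II^*$ fibre at $w=\infty$.

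**(F2)** Let $\omega_t$ be a multivalued holomorphic map from a punctured disc to the cone over $\mathbb D$, single-valued modulo $\Gamma$. Put $\|\omega\|^2=\omega\cdot\bar\omega$. Then
$$\|\omega_t\|\cdot\max_{k\in\mathcal K}|f_k(\omega_t)|^{1/k}=|t|^{o(1)}\qquad(t\to0).$$
Indeed, after passing to a neat subgroup and a finite cover of the disc, the map extends to a toroidal compactification by Borel's theorem [Bo]. There the Hodge metric on the pull-back of the Baily–Borel line bundle, and its dual metric, grow at most like powers of a logarithm [M, Theorem 3.1 and Proposition 3.4].

### 2.2. Weierstrass data

Write $C$ as $v^2=u^3+g_4u+g_6$, with origin $o$ the image of $K$. Then $S$ has a Weierstrass equation $y^2=x^3+ax+b$, with
$$a=a_0+a_2u+a_3v+a_4u^2\in H^0(4o),$$
$$b=b_0+b_2u+b_3v+b_4u^2+b_5uv+b_6u^3\in H^0(6o).$$
The holomorphic 2-form is $\omega=\frac{du}{v}\wedge\frac{dx}{y}$, and
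$$j_K=1728\,\frac{4a_4^3}{4a_4^3+27b_6^2}.$$
Two sets of data define the same point of $\mathcal F$ exactly when they differ by a scaling
$$(g_i,a_i,b_i)\mapsto(s_1^ig_i,\ s_2^4s_1^{-i}a_i,\ s_2^6s_1^{-i}b_i).$$
This scaling multiplies $\omega$ by $(s_1s_2)^{-1}$, and hence $f_k(\omega)$ by $(s_1s_2)^k$.

For smooth $C$, a pair $(a,b)$ fails to define a point of $\mathcal F$ only if $4a^3+27b^2\equiv0$, or if $a,b$ vanish to orders at least $4,6$ at a common point. These loci have dimension at most $2$ in $\mathbb C^{10}$. Elsewhere $f_k(\omega)$ is holomorphic, by simultaneous resolution of rational double points.

By Hartogs' theorem and homogeneity, $f_k=f_k(\omega)$ is therefore a polynomial of degree $k$ in the $a_i,b_i$, where $\deg a_i=4$ and $\deg b_i=6$. For a monomial $m$, let $s(m)$ be the sum of its subscripts, counted with multiplicity. The coefficient of $m$ in $f_k$ is a holomorphic function of weight $k+s(m)$ of the smooth cubic $(g_4,g_6)$.

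### 2.3. Theta coordinates

For $0<|q|<1$, the curve $\mathbb C^*/q^{\mathbb Z}$ has the Tate model $g_4=-E_4(q)/48$, $g_6=E_6(q)/864$, with $du/v=2\,dz/z$. At $q=0$ we have $u=\frac1{12}+\frac z{(1-z)^2}$. Put
$$\vartheta(z)=\prod_{n\ge0}(1-q^nz)\prod_{n\ge1}(1-q^n/z),\qquad
\Theta_{d,l}(z)=\sum_{n\in\mathbb Z}q^{dn(n-1)/2+ln}z^{dn+l}.$$
For even $d$, multiplication by $\vartheta^d$ identifies $H^0(d\,o)$ with the space of holomorphic functions on $\mathbb C^*$ satisfying $H(qz)=z^{-d}H(z)$. The $\Theta_{d,l}$ with $0\le l<d$ are a basis of this space. Write
$$\tilde a=\vartheta^4a=\sum_{l=0}^3\alpha_l\Theta_{4,l},\qquad
\tilde b=\vartheta^6b=\sum_{l=0}^5\beta_l\Theta_{6,l}.$$
After rescaling $x$ and $y$, the surface and its form become
$$y^2=x^3+\tilde ax+\tilde b,\qquad\omega=2\vartheta(z)\frac{dz}z\wedge\frac{dx}y.\tag{2}$$

At $q=0$ we have $\vartheta=1-z$, $\Theta_{d,0}=1+z^d$, and $\Theta_{d,l}=z^l$ for $l>0$. So the linear change from $(a_i,b_i)$ to $(\alpha_l,\beta_l)$ is holomorphic and invertible on all of $|q|<1$. At $q=0$ it satisfies
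$$\begin{aligned}
a_4&=2\alpha_0+\alpha_1+\alpha_2+\alpha_3,& b_6&=2\beta_0+\beta_1+\dots+\beta_5,\\
a_2&=\tfrac{11}3\alpha_0+\tfrac13(\alpha_1+\alpha_3)-\tfrac16\alpha_2,\qquad&\alpha_0&=a_0+\tfrac1{12}a_2+\tfrac1{144}a_4 .
\end{aligned}\tag{3}$$

Denote the ten coordinates $\alpha_l,\beta_l$ by $\xi_i$, where $i=(d_i,l_i)$ and $d_i\in\{4,6\}$. Put $c_i=l_i/d_i$ and
$$h_i(\theta)=\min\{c_i\theta,\ (1-c_i)(1-\theta)\},\qquad0\le\theta\le1 .$$
The corners of these concave functions form the set
$$J=\{\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\}.$$
Let $n_\theta$ be the denominator of $\theta\in J$.

The involution $z\mapsto q/z$ fixes $\vartheta$ and $\Theta_{d,0}$, and exchanges $\Theta_{d,l}$ with $\Theta_{d,d-l}$. It accounts for the symmetry $\theta\leftrightarrow1-\theta$ below.

## 3. Modular forms along an arc

**Proposition 1.** Let $q(t)\not\equiv0$ be a holomorphic germ with $|q(0)|<1$, and let the $\xi_i(t)$ be meromorphic germs. Suppose that $4a^3+27b^2\in H^0(12o)$ has twelve simple zeros for small $t\neq0$. Then the $f_k$ are meromorphic in $t$, and
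$$\min_{k\in\mathcal K}\frac{\operatorname{ord}f_k}k=\nu:=\max_{0\le\theta\le1}\ \min_i\Big(\frac{\operatorname{ord}\xi_i}{d_i}+h_i(\theta)\operatorname{ord}q\Big).$$

We first estimate theta functions. Fix $q_0<1$ and let $0<|q|\le q_0$. Give $\mathbb C^*/q^{\mathbb Z}$ the flat metric $|dz/z|$, and let $\delta$ be the minimum of $1$ and the distance function.

**Lemma 2.** Let $H=\sum\eta_l\Theta_{d,l}\ne0$ have zeros $z_1,\dots,z_d$ modulo $q^{\mathbb Z}$. Put
$$|H|_r=\max_l|\eta_l|\max\{r^l,(|q|/r)^{d-l}\}.$$
For $|q|\le|z|\le1$ we have
$$|H(z)|\asymp|H|_{|z|}\prod_{n=1}^d\delta(z,z_n),$$
with constants depending only on $d$ and $q_0$. On the same annulus, $|\vartheta(z)|\asymp\delta(z,1)$.

*Proof.* Let $\mathfrak m_r$ denote the geometric mean of the absolute value on the circle of radius $r$. By Jensen's formula,
$$|\vartheta(z)|/\mathfrak m_{|z|}(\vartheta)=\prod_{n\in\mathbb Z}|1-\epsilon_n|,$$
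where $\epsilon_n$ is whichever of $(q^nz)^{\pm1}$ has modulus at most $1$. At most one factor is small, and the $\epsilon_n$ decay geometrically in both directions. So the product is $\asymp\delta(z,1)$. Since $\mathfrak m_r(\vartheta)=1$ for $|q|\le r\le1$, the last assertion follows.

The function $H$ is a monomial times $\prod\vartheta(z/z_n)$, and $\mathfrak m_r$ is multiplicative. Hence
$$|H(z)|\asymp\mathfrak m_{|z|}(H)\prod\delta(z,z_n).$$
The product is at most $1$, and it is uniformly bounded below on at least half of each circle. Thus $\mathfrak m_r(H)$ is comparable to the $L^2$ mean of $H$ on that circle. By Parseval's identity this mean is $\asymp|H|_r$, because the terms of $\Theta_{d,l}$ decay geometrically away from $n=0,-1$. ∎

*Proof of Proposition 1.* By (F2) it suffices to show that $\|\omega_t\|^2=|t|^{-2\nu+o(1)}$.

For numbers $A,B$, let $V$ be the area of $y^2=x^3+Ax+B$ with respect to $|dx/y|^2$. Put $M=\max(|A|^{1/4},|B|^{1/6})$ and $\Delta=4A^3+27B^2$. On the compact set $M=1$, the function $V$ is bounded below and is $O(1+|\log|\Delta||)$. By homogeneity, for $0<\varepsilon<1$,
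$$M^{-2}\ll V\ll_\varepsilon M^{-2(1-\varepsilon)}|\Delta|^{-\varepsilon/6}.\tag{4}$$
Evaluate $V,M,\Delta$ at $(\tilde a(z),\tilde b(z))$. By (2), $\|\omega\|^2$ is a constant times $\int|\vartheta|^2V$. All integrals are over $|q|\le|z|\le1$, with the flat measure.

Put $M_r=\max(|\tilde a|_r^{1/4},|\tilde b|_r^{1/6})$. For $r=|q|^\theta$ we have $M_r=\max_i|\xi_i|^{1/d_i}|q|^{h_i(\theta)}$. Therefore
$$\min_rM_r\asymp|t|^\nu .$$

*Lower bound.* Take a subannulus of fixed small width containing a circle on which $M_r$ is minimal. On it $M\ll|t|^\nu$ by Lemma 2, and the integral of $|\vartheta|^2$ is bounded below. So (4) gives $\|\omega\|^2\gg|t|^{-2\nu}$.

*Upper bound.* Neither $a$ nor $b$ vanishes identically, since $\Delta$ has simple zeros. Let $z_n$ and $z'_n$ be their zeros. By Lemma 2,
$$M(z)\gg|t|^\nu\min\Big\{\prod_{n=1}^4\delta(z,z_n)^{1/4},\ \prod_{n=1}^6\delta(z,z_n')^{1/6}\Big\}.$$
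For $0<s<1$ the function $\delta^{-2s}$ is locally integrable. The inequality of arithmetic and geometric means now gives
$$\int M^{-2s}\ll_s|t|^{-2s\nu}\,(1+|\log|q||).\tag{5}$$

We claim also that, for some constant $c$,
$$\int|\Delta|^{-1/3}\ll|t|^{-c}.\tag{6}$$
As points of $\mathbb P^2$, the twelve zeros of $\Delta$ are given by distinct Puiseux series in $t$. So their mutual distances are bounded below by a power of $|t|$. The same holds for their flat distances, because the vector field $z\partial_z=2v\partial_u+(3u^2+g_4)\partial_v$ is uniformly bounded on the projective cubics with $|q|\le q_0$. The theta coefficients of $\Delta$ are meromorphic in $t$ and are not all zero. Lemma 2 with $d=12$ thus bounds $|\Delta(z)|$ below by a power of $|t|$ times the $\delta$-distance from $z$ to the nearest zero. This proves (6).

Finally apply (4) and Hölder's inequality, with $s=(1-\varepsilon)/(1-\varepsilon/2)$:
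$$\|\omega\|^2\ll_\varepsilon\Big(\int M^{-2s}\Big)^{1-\varepsilon/2}\Big(\int|\Delta|^{-1/3}\Big)^{\varepsilon/2}\le|t|^{-2\nu(1-\varepsilon)-c\varepsilon/2+o(1)}.$$
Let $\varepsilon\to0$. ∎

## 4. A compactification

Let $T=\mathbb P^1$. Fix general $g_4\in H^0(\mathcal O_T(4))$ and $g_6\in H^0(\mathcal O_T(6))$. The resulting family of cubics has twelve nodal fibres, lying over points that we call cusps. Its $j$-map has degree $12$. Near each cusp, after trivialising $\mathcal O_T(1)$ suitably, the family is the Tate curve and $q$ is a local coordinate.

Define a graded $\mathcal O_T$-algebra by
$$\mathcal A_k=\bigoplus_{\deg m=k}\mathcal O_T(k+s(m))\cdot m,$$
where $m$ runs over monomials in the $a_i,b_i$. By §2.2, $f_k$ is a section of $\mathcal A_k$ away from the cusps.

For $\mu\in\mathbb Z_{\ge0}^{10}$ put
$$\ell_\theta(\mu)=\sum_i\mu_id_ih_i(\theta),\qquad G(\mu)=\max_{0\le\theta\le1}\ell_\theta(\mu)=\max_{\theta\in J}\ell_\theta(\mu).$$
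Let $\mathcal W\subset\mathcal A$ agree with $\mathcal A$ away from the cusps and be spanned, near each cusp, by the monomials $q^n\xi^\mu$ with $n\ge G(\mu)$. These exponents are the lattice points of a rational polyhedral cone. So $\mathcal W$ is a finitely generated normal subalgebra, and each $\mathcal W_k$ has finite colength in $\mathcal A_k$. Put
$$\pi:X=\operatorname{Proj}_T\mathcal W\to T.$$
Then $X$ is a normal projective variety of dimension $10$. Let $\lambda$ be its $\pi$-ample tautological $\mathbb Q$-line bundle.

The fibres of $\pi$ away from the cusps are weighted projective spaces with four weights $4$ and six weights $6$. The moduli map $X\dashrightarrow\mathcal F$ has degree $24$. Indeed, a general $C$ occurs over twelve points of $T$, and over each of them $(a,b)$ and $[-1]^*(a,b)$ are the two points giving the same surface.

Near a cusp, $X$ is toric. The components $D_\theta$ of the fibre $q=0$ correspond to the facets $n=\ell_\theta(\mu)$, for $\theta\in J$. All seven are facets, as §5 will show. The order of vanishing along $D_\theta$ is the monomial valuation
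$$\operatorname{val}_\theta(q)=n_\theta,\qquad\operatorname{val}_\theta(\xi_i)=-n_\theta d_ih_i(\theta).$$
Its restriction to $\mathbb C(\mathcal F)$ does not depend on the cusp and is unchanged by $\theta\mapsto1-\theta$.

**Theorem 3.** The period map extends to a morphism $\Phi:X\to\mathbb P$ with $\Phi^*\mathcal O(1)=\lambda$. The morphism $(\Phi,\pi):X\to\mathbb P\times T$ is finite.

*Proof.* We first show that $f_k\in H^0(\mathcal W_k)$. Near a cusp write $f_k=\sum\varphi_\mu(q)\xi^\mu$, with $\varphi_\mu$ holomorphic for $q\ne0$. For $\theta\in J$ and general $\zeta\in\mathbb C^{10}$, consider the arc
$$q=t^{n_\theta},\qquad\xi_i=\zeta_i\,t^{-n_\theta d_ih_i(\theta)}.\tag{7}$$
It satisfies the hypothesis of Proposition 1, and
$$\nu=n_\theta\max_{\theta'}\min_i\big(h_i(\theta')-h_i(\theta)\big)=0.$$
To see the last equality, take $\theta'=\theta$ for one inequality, and use $h_i\equiv0$ when $l_i=0$ for the other.

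Thus $\sum\varphi_\mu(q)q^{-\ell_\theta(\mu)}\zeta^\mu$ is bounded as $t\to0$, for general $\zeta$. So each of its finitely many coefficients is bounded. Hence $\operatorname{ord}_q\varphi_\mu\ge G(\mu)$, as required.

Next we show that the $f_k$ have no common zero. Fix a large and sufficiently divisible integer $k_0$, and let $x\in X$ lie over a cusp. Some monomial $q^n\xi^\mu\in\mathcal W_{k_0}$ generates $\lambda^{k_0}$ at $x$. Choose an arc through $x$ whose other points are surfaces with smooth base and twelve nodal fibres. After a finite base change it is given by meromorphic germs $q(t),\xi_i(t)$. For every $\theta\in[0,1]$,
$$\operatorname{ord}(q^n\xi^\mu)\ge\sum_i\mu_id_i\Big(\frac{\operatorname{ord}\xi_i}{d_i}+h_i(\theta)\operatorname{ord}q\Big).$$
Since $\sum\mu_id_i=k_0$, this gives $\operatorname{ord}(q^n\xi^\mu)\ge k_0\nu$.

By Proposition 1, some $f_k^{k_0/k}$ has order exactly $k_0\nu$. The function $f_k^{k_0/k}/(q^n\xi^\mu)$ is regular at $x$ and has order at most $0$ along the arc. So it does not vanish at $x$. If $x$ does not lie over a cusp, the same argument applies with $\operatorname{ord}q=0$.

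The $f_k$ therefore define $\Phi$. Since $\lambda$ is $\pi$-ample, $(\Phi,\pi)$ contracts no curve and is finite. ∎

All surfaces with a given base curve occur in one fibre of $\pi$. So Theorem 3 proves Theorem C(1).

## 5. The degree

On $\mathbb P$ we have $\mathcal O(1)^{10}=2/\prod_{k\in\mathcal K}k$. For a divisor $D$ on $X$, define
$$\operatorname{wt}(D)=\tfrac12(\lambda^9\cdot D)\prod_{k\in\mathcal K}k .$$
If $D$ is effective, this is the weighted degree of the equation of the cycle $\Phi_*D$. For even $k$, the rank of $\mathcal A_k$ is $r_k\sim2k^9/(9!\,4^46^6)$. So a fibre of $\pi$ has weight
$$N=\frac{\prod_{k\in\mathcal K}k}{4^46^6}=7761600 .$$

To a monomial of degree $k$ with exponent $\mu$, associate the point $p=(\mu_id_i/k)_i$ of the standard $9$-simplex. These points equidistribute as $k\to\infty$. Write $\mathbb E$ for the mean over the simplex, and put
$$\phi_p(\theta)=\sum_ip_ih_i(\theta),\qquad g(p)=\max_\theta\phi_p(\theta).$$
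Then $G(\mu)=k\,g(p)$. The mean of $s(m)/k$ tends to $\frac1{10}\left(\frac94+\frac{20}6\right)=\frac{67}{120}$. Hence
$$\chi(T,\mathcal W_k)=\sum_m\big(k+s(m)+1\big)-12\sum_\mu\lceil G(\mu)\rceil
=k\,r_k\Big(\frac{187}{120}-12\,\mathbb Eg+o(1)\Big).$$
For large divisible $k$, the left side is $\chi(X,\lambda^k)$. Asymptotic Riemann–Roch gives
$$\deg\Phi=N\Big(\frac{187}{12}-120\,\mathbb Eg\Big).\tag{8}$$

Since $\phi_p$ is concave,
$$g(p)=\phi_p(\tfrac12)+\int_{1/2}^1(\phi_p')_+\,d\theta+\int_0^{1/2}(-\phi_p')_+\,d\theta .$$
We have $\sum h_i(\frac12)=\frac54$, so $120\,\mathbb E\phi_p(\frac12)=15$. The two integrals have equal means by symmetry.

Between consecutive points of $J$ we have $12\phi'_p=\sigma\cdot p$, where $\sigma_i$ is $12c_i$ if $\theta<1-c_i$ and $12(c_i-1)$ otherwise. The positive entries of $\sigma$ are distinct when $\theta>\frac12$. The Hermite–Genocchi formula for divided differences, applied to $x_+^9$ and $x_+^{10}$, then gives
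$$\Pr(\sigma\cdot p>0)=\sum_{\sigma_i>0}\gamma_i,\qquad10\,\mathbb E(\sigma\cdot p)_+=\sum_{\sigma_i>0}\sigma_i\gamma_i,\qquad\gamma_i=\frac{\sigma_i^9}{\prod_{i'\ne i}(\sigma_i-\sigma_{i'})}.$$
On $(\frac56,1)$ no entry is positive. The other three intervals give the following values.

| interval | entries of $\sigma$ | $\gamma_i$ | $\sum\gamma_i$ | $\sum\sigma_i\gamma_i$ |
|---|---|---|---|---|
| $(\frac12,\frac23)$ | $4,3,2,0,0,-2,-3,-4,-6,-6$ | $\frac{128}{525},-\frac9{70},\frac1{120}$ | $\frac{5709}{46200}$ | $\frac{1273}{2100}$ |
| $(\frac23,\frac34)$ | $3,2,0,0,-2,-3,-4,-6,-6,-8$ | $\frac9{770},-\frac1{600}$ | $\frac{463}{46200}$ | $\frac{733}{23100}$ |
| $(\frac34,\frac56)$ | $2,0,0,-2,-3,-4,-6,-6,-8,-9$ | $\frac1{6600}$ | $\frac7{46200}$ | $\frac1{3300}$ |

Therefore
$$120\,\mathbb Eg=15+2\Big(\frac16\cdot\frac{1273}{2100}+\frac1{12}\cdot\frac{733}{23100}+\frac1{12}\cdot\frac1{3300}\Big)=15+\frac{1597}{7700}.$$
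By (8),
$$\deg\Phi=7761600\cdot\frac{2171}{5775}=2917824=24\cdot121576 .$$
Since $X\dashrightarrow\mathcal F$ has degree $24$, **Theorem A** follows. ∎

*A check.* On the sublocus $a\equiv0$, the same calculation replaces the bracket in (8) by $\frac{28}3-9-\frac13=0$. This agrees with the observation in [EGW] that $P$ drops dimension on that locus.

### The boundary divisors

The degree $k$ part of the coordinate ring of $D_\theta$ has a basis indexed by the $\mu$ of degree $k$ with $G(\mu)=\ell_\theta(\mu)\in\mathbb Z$. Replacing a factor $\beta_0$ by $\beta_1$ changes $\ell_\theta$ by $\theta$. So the integrality condition has density $1/n_\theta$ in every open region of the simplex. It follows that
$$\operatorname{wt}(D_\theta)=N\rho_\theta/n_\theta,$$
where $\rho_\theta$ is the probability that $\phi_p$ is maximal at $\theta$. By concavity and symmetry, the $\rho_\theta$ are obtained by taking differences in the column $\sum\gamma_i$. The last two columns below follow from (3).

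| $\theta$ | $46200\,\rho_\theta$ | $\operatorname{wt}(D_\theta)$ | $\operatorname{val}_\theta a_4$ | $\operatorname{val}_\theta b_6$ |
|---|---|---|---|---|
| $\frac16,\frac56$ | $7$ | $196$ | $-3$ | $-5$ |
| $\frac14,\frac34$ | $456$ | $19152$ | $-3$ | $-4$ |
| $\frac13,\frac23$ | $5246$ | $293776$ | $-2$ | $-4$ |
| $\frac12$ | $34782$ | $2921688$ | $-2$ | $-3$ |

In particular,
$$\operatorname{val}_{1/6}(j_K)=1,\qquad\operatorname{val}_{1/3}(j_K)=2,\qquad\operatorname{val}_{1/6}(j_C)=-6.\tag{9}$$

Let $D_a$ be the closure of the prime divisor $\{a_4=0\}$ over the complement of the cusps. The coordinate $a_4$ is a rational section of $\lambda^4\otimes\pi^*\mathcal O_T(-8)$. Its divisor is $D_a+\sum\operatorname{val}_\theta(a_4)D_\theta$, summed over all cusps and all $\theta\in J$. Hence
$$\begin{aligned}\operatorname{wt}(D_a)&=4\deg\Phi-8N+12\,(6\cdot196+6\cdot19152+4\cdot293776+2\cdot2921688)\\&=35193312.\end{aligned}$$

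## 6. The involution does not exist

In the notation of (1), let $R\subset\mathbb P$ be the locus where $A$ and $B$ have a common root. Its equation is the resultant $\prod_{B(w)=0}A(w)$, of weighted degree $7\cdot28=196$.

This polynomial is irreducible. Its zero set is the image of the affine space $\{(\tau,w):A(w)=B(w)=0\}$. It is also reduced, being a product of distinct linear forms in $A$ when $B$ has distinct roots.

Weighted degrees of hypersurfaces are the same in the coordinates $\tau_k$ and $f_k$, since an isomorphism preserves the ample generator of the class group.

**Proposition 4.** $\Phi$ maps $D_{1/6}$ birationally onto $R$. It does not map $D_a$, or any $D_\theta$ with $\theta\neq\frac16,\frac56$, onto $R$.

*Proof.* A general point of $D_{1/6}$ is the limit of an arc (7), namely
$$q=t^6,\qquad\alpha_l=\zeta_lt^{-l},\qquad\beta_l=\zeta_l't^{-l}.$$
Put $z=t/w$. The $n$th term of $t^{-l}\Theta_{d,l}(t/w)$ contains $t$ to the power $n(3d(n-1)+6l+d)$. This exponent is positive, except that it is zero when $n=0$ or $(d,l,n)=(6,5,-1)$. Also $\vartheta(t/w)\to1$.

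Rescale $x,y$ by $w^2,w^3$. Over any relatively compact annulus in $w\in\mathbb C^*$, the family (2) and its 2-form then extend holomorphically to $t=0$. The central fibre is part of the surface
$$Y:\quad y^2=x^3+\Big(\sum_{l=0}^3\zeta_lw^{4-l}\Big)x+\zeta'_5w^7+\sum_{l=0}^5\zeta_l'w^{6-l},$$
with the form $-2\,dw\wedge dx/y$.

For general $\zeta,\zeta'$, this surface is smooth over the finite $w$-line and has an irreducible cuspidal fibre at $w=0$. An affine change of $w$ puts it in the form (1). Its smooth compactification, again denoted $Y$, is thus a K3 surface with period point in $R$.

Let $Y^\circ\subset Y$ be the complement of the fibres over $0$ and $\infty$. A homology class orthogonal to all components of these fibres maps to zero in $H_2(Y,Y^\circ)$. So it is represented by a compact cycle in $Y^\circ$. Represent a basis of $\Lambda\subset H_2(Y,\mathbb Z)$ in this way.

These twelve cycles deform to the nearby surfaces $S_t$. Their intersection numbers are unchanged, and they remain orthogonal to the section and the fibre. They span a unimodular lattice of rank $12$, so they form a basis of the lattice $\Lambda$ of $S_t$. Their periods converge to those of $Y$. Hence $\Phi(D_{1/6})\subset R$.

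By Theorem 3, $\Phi(D_{1/6})$ has dimension $9$, so it equals $R$. Since $\operatorname{wt}(D_{1/6})=196$, the map $D_{1/6}\to R$ has degree one.

A prime divisor mapping onto $R$ has weight divisible by $196$. None of $19152$, $293776$, $2921688$, $35193312$ is divisible by $49$. ∎

**Proof of Theorem B.** Let $Z_C,Z_K\subset\mathbb P\times\mathbb P^1$ be the closures of the images of $(P,j_C)$ and $(P,j_K)$. Both are irreducible of dimension $10$.

By Theorem 3, $Z_C$ is the image of the morphism $(\Phi,j_C)$ on $X$. The fibres of $\pi$ with $j_C=0$ are irreducible and all parametrise the same surfaces. So the fibre of $Z_C$ over $0\in\mathbb P^1$ is an irreducible hypersurface in $\mathbb P$.

By (9), the fibre of $Z_K$ over $0$ contains both $\Phi(D_{1/6})$ and $\Phi(D_{1/3})$. These are hypersurfaces by Theorem 3, and they are distinct by Proposition 4.

Thus $Z_K\ne Z_C$. For general $S$, the point $(P(S),j_K(S))$ therefore does not lie on $Z_C$. This is the assertion of Theorem B. ∎

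## 7. Generic Torelli

It remains to prove Theorem C(2). Put $L=\mathbb C(\mathcal F)\subset\mathbb C(X)$. Let $L'$ be either $\mathbb C(\mathbb P)(j_C)$ or $\mathbb C(\mathbb P)(j_K)$. We must show that $L'=L$.

Write $\operatorname{val}=\operatorname{val}_{1/6}$. By (9), $\operatorname{val}(L^*)=\mathbb Z$.

**Lemma 5.** $\operatorname{val}(L'^*)=e\mathbb Z$, where $e=[L:L']$.

*Proof.* Consider any extension of $\operatorname{val}|_{L'}$ to $\mathbb C(X)$. Its centre on $\mathbb P$ is $R$. So its centre on the normal variety $X$ is a prime divisor $D$ mapping onto $R$.

If $L'=\mathbb C(\mathbb P)(j_C)$, then $D$ is a pole of $j_C$, so it is some $D_\theta$. If $L'=\mathbb C(\mathbb P)(j_K)$, then $D$ is a zero of $j_K$, so it is $D_a$ or some $D_\theta$. In both cases Proposition 4 forces $D=D_{1/6}$ or $D_{5/6}$ over some cusp.

All these divisors induce the same valuation on $L$. So $\operatorname{val}|_{L'}$ has a unique extension to $L$. Its residue degree is one, since $D_{1/6}\to R$ is birational. Hence $[L:L']$ equals the ramification index. ∎

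Since $\operatorname{val}(j_K)=1$, Lemma 5 shows that $(P,j_K)$ is birational onto its image.

Now take $L'=\mathbb C(\mathbb P)(j_C)$. Then $e$ divides $6$ by (9), and $e$ divides $121576$ by Theorem A. So $e\le2$. Suppose that $e=2$, and let $\iota$ be the involution of $L/L'$. It preserves $\operatorname{val}$, by the uniqueness just proved. We will find an $\iota$-invariant function of odd valuation, contradicting Lemma 5.

*Step 1: the form $f_4$.* Since $f_4\in H^0(\mathcal W_4)$, the coefficient of $a_i$ in $f_4$ is a holomorphic modular form for $SL_2(\mathbb Z)$ of weight $4+i$. Moreover $f_4$ is a multiple of $\alpha_0$ modulo $q$. By (3), after rescaling,
$$f_4=E_4a_0+\tfrac1{12}E_6a_2+\tfrac1{144}E_4^2a_4.\tag{10}$$
Here $f_4\not\equiv0$ because $\Phi$ is dominant. Since $\operatorname{val}(q)=6$ and $\operatorname{val}(\alpha_l)=-l$, we have $\operatorname{val}(f_4)=0$.

*Step 2: an invariant vector space.* Let $\bar X$ be the normalisation of $Z_C$ in $L$. Then $\iota$ acts on $\bar X$ over $\mathbb P\times\mathbb P^1$, and $X\to\bar X$ is finite and surjective. Let $E$ be the pull-back to $\bar X$ of the $\mathbb Q$-Cartier divisor $\{f_4=0\}$. The vector space
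$$U=\{\varphi\in L^*:\ \operatorname{div}\varphi+E\ge0\text{ on }\{j_C\neq\infty\},\ \operatorname{val}\varphi>-6\}\cup\{0\}$$
is preserved by $\iota$.

The first condition says that $\varphi f_4=\sum\psi_ia_i$, where $\psi_i$ is a modular form of weight $4+i$ with a possible pole at $q=0$. Rewrite this as $\sum\chi_l(q)\alpha_l$. Then
$$\operatorname{val}\varphi=\min_{0\le l\le3}\,(6\operatorname{ord}_q\chi_l-l).$$
So the second condition says exactly that all $\chi_l$, equivalently all $\psi_i$, are holomorphic at $q=0$. Thus
$$U=U_0\oplus U_1,\qquad U_0=\Big\langle\frac{E_4a_0}{f_4},\frac{E_4^2a_4}{f_4}\Big\rangle,\qquad U_1=\Big\langle\frac{E_6a_2}{f_4}\Big\rangle .$$

*Step 3: the contradiction.* By (10), $f_4$ does not vanish identically on $E_4=0$ or on $E_6=0$. So $U_0$ consists of the elements of $U$ vanishing along $j_C=0$, and $U_1$ of those vanishing along $j_C=1728$. Both subspaces are therefore preserved by $\iota$.

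Since $\iota$ fixes $1\in U$, it fixes the $U_1$-component of $1$. By (10), this component is $E_6a_2/(12f_4)$. By (3), its valuation is $-3$. This contradicts Lemma 5 with $e=2$.

Hence $e=1$, and **Theorem C** is proved. ∎
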